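\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\depth}{depth}

\title{On the stability of the burning number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph $G$ has burning number $b(G)\le b$ if it is the union of $b$ balls with radii $0,1,\dots,b-1$. The burning number conjecture asserts that $b(G)\le\lceil\sqrt n\rceil$ for connected graphs on $n$ vertices. Paths attain this bound because their balls are small, and spiders attain it because they have many vertices far apart. We prove that these are the only two reasons for the burning number to be close to $\sqrt n$, and that the dependence is linear. More precisely, if $\beta(G)$ is the larger of the two corresponding lower bounds, then $b(G)\le(1-c)\sqrt n+c\beta(G)+O(n^{2/5})$ for an absolute constant $c>0$. This strengthens the asymptotic theorem of Norin and Turcotte and characterizes the graphs for which it is tight. It also gives a polynomial time constant factor approximation of $\sqrt n-b(G)$, up to an additive $O(n^{2/5})$. We show that the factor cannot be taken arbitrarily close to $1$ unless P${}={}$NP.
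\end{abstract}

\section{Introduction}

Suppose that a fire spreads through a graph $G$ at a speed of one edge per round, and that we may light one additional vertex in each round. The least number of rounds in which all of $G$ can be set on fire is its burning number $b(G)$. Equivalently, $b(G)\le b$ if balls of radii $0,1,\dots,b-1$ can be placed so as to contain every vertex.

The parameter goes back to Alon \cite{Alon} and to Bonato, Janssen and Roshanbin \cite{BJR}. The latter authors posed what has become the main problem of the area, the conjecture that $b(G)\le\lceil\sqrt n\rceil$ for every connected graph on $n$ vertices. After several improvements of the leading constant \cite{Bounds,LandLu,Pyro}, Norin and Turcotte \cite{NT} proved that $b(G)\le(1+o(1))\sqrt n$. Wu and Lu \cite{WuLu} recently obtained an exact form of the continuous statement behind that proof. The conjecture is also known for various special classes of trees, see \cite{Rakes} for a recent account.

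A second line of work concerns computation. Finding $b(G)$ is NP-hard \cite{Hard}. Martinsson \cite{Martinsson} and, independently, Lieskovsk\'y, Sgall and Feldmann \cite{LSF} gave a $2.314$-approximation. Martinsson also ruled out factors below $5/3$ unless P${}={}$NP. For trees there is a PTAS \cite{LS,Martinsson}.

These results do not tell us which graphs need nearly $\sqrt n$ rounds, or how many rounds can be saved on the others. In this paper we answer both questions, the second up to a constant factor. The answer involves two elementary lower bounds.
\begin{itemize}
\item The \emph{volume bound} $\nu(G)$ is the largest $j$ for which there is a set of $j^2$ vertices meeting every ball of radius $r<j$ in at most $2r+1$ vertices.
\item The \emph{packing bound} $\pi(G)$ is the largest $j$ for which there are $j$ vertices at pairwise distance at least $2j$.
\end{itemize}
In either case the set cannot be covered by balls of radii $0,\dots,j-2$, so $\beta(G):=\max\{\nu(G),\pi(G)\}$ is at most $b(G)$. The first bound is $\sqrt n-O(1)$ for a path, and the second is $\sqrt n-O(1)$ for a spider with about $\sqrt n$ legs of length about $\sqrt n$.

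\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every connected graph $G$ on $n$ vertices satisfies
$$\beta(G)\le b(G)\le(1-c)\sqrt n+c\,\beta(G)+O(n^{2/5}).$$
\end{theorem}

In other words, $\sqrt n-b(G)$ and $\sqrt n-\beta(G)$ have the same order, up to the error term. In particular, $b(G)=(1-o(1))\sqrt n$ if and only if $\beta(G)=(1-o(1))\sqrt n$. Moreover, there is a constant $C$ such that the burning number conjecture holds for every graph with $\beta(G)\le\sqrt n-Cn^{2/5}$.

The theorem also lets us approximate the number of rounds that can be saved compared to the conjectured bound.

\begin{corollary}\label{cor:algo}
There is a deterministic polynomial time algorithm that, for a connected graph $G$ on $n$ vertices, computes an upper bound $r$ on $b(G)$ with
$$\sqrt n-r\ge c\,\bigl(\sqrt n-b(G)\bigr)-O(n^{2/5}).$$
\end{corollary}
\begin{proof}
Let $b^*$ be the least $j$ for which the balls of radii $0,\dots,j-1$ can be given non-negative weights, of total at most $1$ for each radius, so that every vertex is covered with weight at least $1$. This is computed by linear programming. The counting arguments for $\nu$ and $\pi$ apply equally to weighted covers, so $\beta(G)\le b^*\le b(G)$. Output the upper bound of Theorem \ref{thm:main} with $b^*$ in place of $\beta(G)$.
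\end{proof}

A variant of the familiar reductions from covering problems shows that $c$ cannot be taken arbitrarily close to $1$ here, unless P${}={}$NP.

\begin{proposition}
For some $\varepsilon>0$, it is NP-hard to approximate the burning number of a connected $n$-vertex graph within an additive error of $\varepsilon\sqrt n$.
\end{proposition}
\begin{proof}
By \cite{AK}, there is $\gamma\in(0,1)$ such that, given a cubic graph $H$ on $m$ vertices and an integer $t$, it is NP-hard to decide whether the vertex cover number of $H$ is at most $t$ or more than $(1+\gamma)t$. We may assume that $m$ is large and $m/2\le t\le m$. Put $s=\lfloor\gamma t/4\rfloor$ and $L=10m+t+4s\le12m$. Replace every edge of $H$ by a path of length $10m$, and attach to its midpoint a path of length $5m$, whose end we call the tip of the edge. Add a spider with $10m+1$ legs of length $L$, and identify the end of one leg with a vertex of $H$. The resulting graph $G$ has $\Theta(m^2)$ vertices.

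Suppose that $H$ has a vertex cover of size $t$. A ball of radius $L-2s+1$ at the center of the spider leaves $2s-1$ vertices on each leg, and we cover these using the radii $s,\dots,s+10m$. The next $t$ radii, placed at the vertex cover, take care of the rest. Hence $b(G)\le L-2s+2$.

Suppose instead that all vertex covers are larger than $(1+\gamma)t$, and consider balls of radius less than $L$. Such a ball containing the free end of a leg contains no other free end and no tip. As its radius is below $15m$, the edges whose tips lie in any one ball have a common endpoint. So more than $10m+(1+\gamma)t\ge L$ balls are needed, and $b(G)>L$. The two cases differ by $\Omega(m)=\Omega(\sqrt n)$.
\end{proof}

Let us outline the proof of Theorem \ref{thm:main}. If a tree is hard to burn, then by duality the radii can be given prices which make all of its covers expensive. In Section \ref{sec:random} we construct a simple random cover whose expected price can be written down exactly. In Section \ref{sec:hard} we use it to show that a tree which is nearly as expensive as possible either looks like a path, or has an almost constant price function and looks like a spider. In Section \ref{sec:graphs} we transfer this structure from the spanning trees of $G$ to $G$ itself. The use of metric trees and of random covers sampled independently on pieces is due to Norin and Turcotte \cite{NT}, and a related duality appears in \cite{WuLu}.

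\begin{remark}
We do not prove the burning number conjecture itself. Because of the error term, graphs with $\beta(G)\ge\sqrt n-O(n^{2/5})$ are not covered. Nor do we improve the approximation factor for $b(G)$ on general graphs. The constant $c$ given by the proof is very small.
\end{remark}

\section{Random burning of metric trees}\label{sec:random}

A \emph{metric tree} $S$ is a finite tree whose edges are segments of positive length. We write $|S|$ for its total length. Balls $B(p,r)$ are closed, and may be centered at any point. Implied constants are absolute unless we say otherwise. We use the following standard facts. The last two follow by repeatedly splitting off a subtree of length between $t$ and $2t$, see \cite{LandLu,NT}.

\begin{fact}\label{fact}
Let $S$ be a metric tree and $t>0$. Every subset of $S$ of diameter at most $2t$ lies in a ball of radius $t$. If $|S|\ge t$, then $S$ can be cut into subtrees with lengths in $[t,3t]$. Finally, $S$ can be covered by at most $|S|/t+1$ balls of radius $t$.
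\end{fact}

A \emph{price function} is a non-decreasing, left-continuous step function $f:(0,1]\to[0,\infty)$ with finitely many steps and $\int_0^1f=1$. Given $f$, let $\cost(S)$ be the infimum of $\sum_if(r_i)$ over all finite covers of $S$ by balls with radii $r_i\in(0,1]$. We write
$$F(a)=\int_0^af\qquad\text{and}\qquad Q(a)=F(a)/a^2.$$

\begin{lemma}\label{lem:round}
There is a constant $C_0$ such that the following holds. Let $k$ be a positive integer, and let $T$ be a tree in a graph $G$ with at most $2k^2$ edges, viewed as a metric tree with edges of length $1/k$. Suppose that the vertices outside $T$ can be covered by $j\ge0$ balls of $G$ of radius $\rho k$, where $0<\rho\le1$. If $b(G)>k+C_0k^{4/5}$, then there is a price function with
$$\cost(T)+jf(\rho)>k.$$
\end{lemma}
\begin{proof}
Suppose that there is no such price function, and put $m=\lceil k^{1/5}\rceil$. For a cover of $T$ and $0\le i<m$, let $N_i$ be the number of radii larger than $i/m$, where we also count $j$ extra radii equal to $\rho$. We claim that some random cover satisfies $\mathbb EN_i<k(1-i/m)+1$ for all $i$. Otherwise, the separating hyperplane theorem gives weights $w_i\ge0$, normalized by $\sum w_i(1-i/m)=1$, such that $\sum w_iN_i\ge k+\sum w_i$ for every cover. Then $f(x)=\sum_{i<mx}w_i$ is a price function of the excluded kind.

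Cut $T$ into $O(k/m)$ pieces of length at most $3m$, and put a ball of radius $1$ at each of the $O(k/m)$ cut points. For each piece, sample an independent copy of the random cover, and keep the balls centered in that piece other than at cut points. Together these balls cover $T$. If a piece keeps more than $3m^2+1$ balls, replace them by $3m^2+1$ balls of radius $1/m$ that cover the piece. This increases no $N_i$.

The contribution of the pieces to $N_i$ is now a sum of independent variables in $[0,3m^2+1]$ with mean $O(k)$, so it has variance $O(m^2k)$. By Chebyshev's inequality, with positive probability all $m$ of these sums are within $O(m^{3/2}k^{1/2})=O(k^{4/5})$ of their means. In that case, for every $x\in[0,1]$, at most $k(1-x)+O(k^{4/5})$ radii exceed $x$. Measured in edges, the $i$th largest radius is thus at most $k-i+O(k^{4/5})$. Moving the centers to vertices, we get $b(G)\le k+O(k^{4/5})$.
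\end{proof}

Root $S$ at the midpoint $o$ of a longest path. The \emph{height} $h(p)$ of a point is its largest distance to a descendant. By repeatedly removing a longest descending path, we split $S$ into descending paths which we call \emph{strands}. Each strand ends in a leaf, and below its top point, height equals distance to that leaf. We take the first two strands to be the halves of the longest path. Three paths of length $h$ leave the top of any other strand of length $h$ in different directions.

The next lemma is our main tool. Its random offset is in the spirit of the shifting technique \cite{Baker,HM}.

\begin{lemma}\label{lem:level}
Let $0<a\le1$, and let $S$ have diameter at least $2a$ and strands of lengths $h_1,h_2,\dots$. Then
$$\cost(S)\le\sum_i\left(\frac{F(\min\{h_i,a\})}{a}+(h_i-a)_+\frac{f(a)}{2a}\right).$$
\end{lemma}
\begin{proof}
Divide the branches at $o$ into a left and a right side, each containing one half of the longest path. Choose $e$ uniformly from $(-a,a)$. Call a real number \emph{marked} on the left if it is congruent to $e$ modulo $2a$, and on the right if it is congruent to $-e$. Almost surely $e\ne0$ and no leaf has marked depth. Put $r(p)=\min\{h(p),a\}$, and take the ball $B(p,r(p))$ for every $p\ne o$ such that $\depth(p)-r(p)$ is marked on the side of $p$.

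Along a strand, $\depth(p)-r(p)$ changes at rate $1$ where $h(p)>a$, and at rate $2$ where $h(p)<a$. Marked numbers have intensity $1/2a$. So the expected price of these balls is the sum in the statement, and it remains to check that they cover $S$.

By symmetry, assume $e>0$. Extend the right side by an auxiliary segment of length $e$ above $o$, so that its top has the marked depth $-e$. Let $v$ be a point on the right, or a point of depth at least $e$ on the left. Then $v$ has an ancestor $w$ of marked depth with $d(w,v)<2a$. Let $z$ be a leaf below $v$, put $\rho=\min\{d(w,z)/2,a\}$, and let $p_0$ be the point at distance $\rho$ from $w$ on the path to $z$. Then $v\in B(p_0,\rho)$ and $r(p_0)\ge\rho$. Let $p$ move from $p_0$ down a longest descending path. The quantity $d(w,p)-r(p)$ varies continuously from a non-positive to a positive value, so it vanishes at some $p$. This point is neither $o$ nor on the auxiliary segment, as there $r(p)=a>e$. Hence $B(p,r(p))$ is one of our balls, and it contains $B(p_0,\rho)$.

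Finally, for $v=o$ this argument gives a ball of radius $\depth(p)+e$. That ball covers the points of depth less than $e$ on the left.
\end{proof}

The following consequence can also be read off from the main theorem of Wu and Lu \cite{WuLu}. Lemma \ref{lem:level} gives a short proof.

\begin{lemma}\label{lem:neutral}
If $|S|\ge2$, then $\cost(S)\le Q(a)|S|$ for every $a\in(0,1]$. In particular, $\cost(S)\le|S|$.
\end{lemma}
\begin{proof}
If $f$ vanishes near $0$, then $\cost(S)=0$. Otherwise $Q$ attains its minimum, and we may assume that it does so at $a$. The left derivative of $Q$ at $a$ is then non-positive, which means that $f(a)\le2aQ(a)$. If $S$ has diameter less than $2a$, one ball of radius $a$ suffices. If not, apply Lemma \ref{lem:level}, and note that $F(h)/a\le hQ(a)$ for $h\le a$ because $F$ is convex.
\end{proof}

\section{Trees that are hard to burn}\label{sec:hard}

Fix a price function $f$, and call a metric tree $T$ \emph{$\eta$-hard} if $\cost(T)\ge(1-\eta)|T|$. The \emph{core} of $T$ is the set of midpoints of paths of length $2$. It is the (possibly empty) subtree of points of height at least $1$. We measure how far $T$ is from a path, and how far $f$ is from a constant, by
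$$M(T)=|T|-|\text{core}|=\sum_i\min\{h_i,1\}\qquad\text{and}\qquad u(f)=\int_0^1(f-1)_+=\int_0^1(1-f)_+.$$
Note that $u(f)\le1$, and that by monotonicity
\begin{equation}\label{eq:top}
f(x)\le1+\frac{u(f)}{1-x}\qquad(0<x<1).
\end{equation}
The goal of this section is the following dichotomy.

\begin{proposition}\label{prop:dich}
There are constants $\eta_0>0$ and $C_1\ge1$ such that, if $0<\eta\le\eta_0$ and $T$ is $\eta$-hard with $|T|\ge1/\eta_0$, then
$$M(T)\le C_1(\eta|T|+1)\qquad\text{or}\qquad u(f)\le C_1\eta.$$
\end{proposition}

We start with trees that have a long core.

\begin{lemma}\label{lem:long}
Fix $w>0$. If $\eta$ is small enough in terms of $w$, and $T$ is $\eta$-hard with a core of length at least $w|T|$, then $M(T)=O_w(\eta|T|+1)$.
\end{lemma}
\begin{proof}
We first show that $f(x)$ is not much larger than $2x$. By Lemma \ref{lem:neutral}, $R=Q-1+\eta$ is non-negative. Put $W(a)=\sum_i(h_i-a)_+/|T|\ge w$. Wherever $f$ is continuous, Lemma \ref{lem:level} gives
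$$1-\eta\le(1-W(a))Q(a)+W(a)\frac{f(a)}{2a}=Q(a)+\frac{aW(a)}2Q'(a).$$
Thus $R'\ge-2R/(aw)$, so $a^{2/w}R(a)$ is non-decreasing. As $R(1)=\eta$, we get
\begin{equation}\label{eq:Q}
1-\eta\le Q(a)\le1+\eta a^{-2/w}.
\end{equation}
Let $\gamma=10^{-4}$. Since $f(x)$ is at most the average of $f$ over $[x,x+\gamma/2]$, it follows from \eqref{eq:Q} that $f(x)\le2x+\gamma$ for all $x\le1/2$, if $\eta$ is small. A tree of length less than $2$ can be cut into at most six pieces of length at most $1$. Together with Lemma \ref{lem:neutral}, this gives
\begin{equation}\label{eq:any}
\cost(S)\le|S|+6\gamma\qquad\text{for every metric tree }S.
\end{equation}

Next, let $s$ be the total length of the strands of length at most $0.4$. As $F(1)-F(1/2)\le(3+\eta)/4$, there is $a\in[1/2,1]$ with $f(a)\le2a(1+\eta)$. Apply Lemma \ref{lem:level} with this $a$. A strand of length $h\le0.4$ contributes $F(h)/a\le0.8\,Q(0.4)h\le0.9h$, and any other strand contributes at most $1+O_w(\eta)$ times its length. As $T$ is $\eta$-hard, $s=O_w(\eta|T|)$.

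It remains to bound the number $N$ of strands longer than $0.4$, not counting the first two. Among their top points, choose a maximal set $J$ with pairwise distances greater than $0.2$. Assign every point within distance $0.3$ of $J$ to a nearest $p\in J$, breaking ties by a fixed order, and let $V_p$ be the closed subtree formed by the points assigned to $p$. These subtrees contain the top $0.1$ of each of the $N$ strands, so $\sum|V_p|\ge0.1N$. Also, $V_p$ contains $B(p,0.1)$, which has length at least $0.3$.

If $|V_p|\ge1$, put $U_p=V_p$ and take the ball $B(p,0.31)$. Otherwise put $U_p=B(p,0.1)$ and take the ball $B(p,0.11)$. In both cases the price is at most $|U_p|-0.07|V_p|$. Now consider the components of $T\setminus\bigcup U_p$. At most $N$ of them have two or more boundary points. Any other component is already covered, or contains the root, or contains a point of height $0.01$. There are at most $N+2+100s$ points of that height. Applying \eqref{eq:any} to the components that are not yet covered, we find
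$$(1-\eta)|T|\le|T|-0.007N+6\gamma(2N+3+100s).$$
Hence $N=O_w(\eta|T|+1)$, and we are done as $M(T)\le s+N+2$.
\end{proof}

For trees with a short core we need two covering lemmas. The first refines the greedy proof that packing and covering numbers of trees agree, a theorem of Meir and Moon \cite{MM}.

\begin{lemma}\label{lem:pack}
Let $0<u\le10^{-3}$ and $u(f)\le u$. If $S$ is $u$-hard and $|S|\ge2$, then $S$ has at least $(1-22u)|S|$ points at pairwise distance at least $2(1-12u)$.
\end{lemma}
\begin{proof}
Put $a=1-12u$. As long as $S$ is not covered, let $z_i$ be a deepest point in the closure of the uncovered set, and place a ball of radius $a$ at its ancestor $p_i$ at distance $a$. If there is no such ancestor we use the root, and this is the last step. The ball covers all remaining descendants of $p_i$, so the points $z_1,\dots,z_N$ have pairwise distance at least $2a$. Put $X=|S|-aN\ge0$.

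We claim that $S$ has a cover by $N$ balls of radius at most $a$, at most $6X$ of which have radius above $3/4$. If $X<1/2$, assign each point to a nearest $z_i$. This gives $N$ subtrees of length at least $a$, and hence of length at most $3/2$. If $X\ge1/2$, assign each point to a nearest $p_i$, preferring the later center in case of a tie. We have $d(z_i,p_j)\ge a$ for $j<i$ and $d(z_i,p_j)>a$ for $j>i$, so the $i$th subtree contains the path from $z_i$ to $p_i$. Thus all subtrees but the last have length at least $a$, and at most $2X+2\le6X$ of them are longer than $3/2$. This proves the claim.

By \eqref{eq:top}, $f(3/4)\le1+4u$ and $f(a)\le1+1/12$. Hence $(1-u)|S|\le(1+4u)N+X/2$, which rearranges to $(1-2u)|S|\le(1+20u)N$.
\end{proof}

The case $q=2$ of the next lemma is close to the two-ball construction in \cite{NT}.

\begin{lemma}\label{lem:star}
Let $S$ consist of $q$ trees of length at most $\ell$, glued at a common root $o$, and let $\ell/2\le y<\ell$. Then $S$ can be covered by one ball of radius $y$, centered within distance $\ell-y$ of $o$, and $q-1$ balls of radius $\ell-y$.
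\end{lemma}
\begin{proof}
Let the trees have depths $H_1\le\dots\le H_q$. Center the large ball at depth $(H_1-y)_+$ on a path to a deepest point of the first tree. It covers all descendants of its center in that tree. The other points of the first tree, if any, are within distance $(H_1-y)+(\ell-H_1)\le y$ of the center. The ball also covers the other trees down to depth $s=\min\{y,2y-H_1\}$.

Suppose that the $i$th tree is not covered, so that $H_i>s$. Then $H_i+s\ge2y$. Let $v$ be a deepest point of this tree, and let $v'$ be a point of depth $t>s$ in it. If the paths from $o$ to $v$ and $v'$ separate at depth $m$, then $H_i+t-m\le\ell$. Therefore
$$d(v,v')=H_i+t-2m\le2\ell-H_i-t\le2(\ell-y).$$
In a rooted tree, the diameter of a set is attained at any of its deepest points. So one ball of radius $\ell-y$ covers the rest of the $i$th tree.
\end{proof}

We can now show that a price function which is somewhat close to a constant must be very close to it. A single hard tree of bounded length is enough for this.

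\begin{lemma}\label{lem:boot}
There is a constant $u_0>0$ such that, if $u(f)\le u_0$ and some tree $P$ with $6\le|P|\le18$ is $\eta$-hard, then $u(f)=O(\eta)$.
\end{lemma}
\begin{proof}
Write $u=u(f)$. We may assume that $\eta<u$. Put $\theta=\eta+u^{3/2}\le2u$.

\emph{The shape of $P$.} Lemma \ref{lem:pack} gives points $z_1,\dots,z_q$ whose balls of radius $1-12u$ have disjoint interiors. Each of these balls has length at least $1-12u$, so $|P|=q+O(u)$ and $6\le q\le18$. Let $Y$ be the subtree spanned by the $z_i$. Each $z_i$ is a leaf of $Y$, as its ball would otherwise have length at least $2-24u$. Let $b_i$ be the branch point of $Y$ nearest to $z_i$, and let $A_i$ be the branch of $P$ at $b_i$ that contains $z_i$. Let $P_0$ be the subtree that remains when all the sets $A_i\setminus\{b_i\}$ are removed, and fix $o\in P_0$.

Stretch the edge $z_ib_i$ of $Y$ to length $|A_i|$ for each $i$. The new tree has length at most $|P|$. Let $2\ell$ be the least distance between two of its leaves, and put $\sigma=|P|/q-\ell$. The balls of radius $\ell$ around its leaves have disjoint interiors, and the $i$th has length at least $\ell+(\ell-|A_i|)_+$ because $b_i$ is a branch point. Hence $0\le\sum_i(\ell-|A_i|)_+\le q\sigma$, and so
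$$|A_i|+|P_0|\le\ell':=\ell+2q\sigma\qquad\text{for all }i.$$
Put $m=(1-\eta)(\ell+\sigma)$, so that $\cost(P)\ge qm\ge5$. As $\ell\ge1-12u$, we have $\sigma=O(u)$, and each of $\ell$, $\ell'$, $m$ and $|A_i|$ is $1+O(u)$.

\emph{Two inequalities for $f$.} Glue disjoint copies of the trees $A_i\cup P_0$ at $o$. The result maps onto $P$ without increasing distances. So Lemma \ref{lem:star} gives $f(\ell'-x)+(q-1)f(x)\ge qm$ whenever $(\ell'-1)_+<x\le\ell'/2$. Using also $f(\ell'-x)\ge f(x)$, we get for these $x$ that
\begin{equation}\label{eq:star}
f(x)+f(\ell'-x)\ge2m+(m-f(x))_+.
\end{equation}

Now take $i,j$ attaining the minimum in the definition of $\ell$. Let $B$ be the union of $A_i$, $A_j$ and the path between them, so that $|B|=2\ell$. Applying Lemma \ref{lem:neutral} to what remains of $P$ without $A_i$ and $A_j$, we see that $\cost(B)\ge|A_i|+|A_j|-\eta|P|=2-O(u)$. There is a point of $B$ at which every branch has length at most $\ell$. As $B$ contains a path of length $2\ell-O(u)$, all but two of these branches have length $O(u)$. Apply Lemma \ref{lem:star} to the two long branches, with $y=\ell-x$ and $x\le\sqrt u$. The large ball then covers the short branches as well. Writing $x_0=(\ell-1)_+$, we conclude that
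\begin{equation}\label{eq:pair}
f(x)+f(\ell-x)\ge2-O(u)\qquad(x_0<x\le\sqrt u).
\end{equation}

\emph{Bounding $\sigma$ and $\ell-1$.} By \eqref{eq:star}, the average of $f$ over $[\sqrt u,\ell'-\sqrt u]$ is at least $m$. On $[\ell-\sqrt u,\ell'-\sqrt u]$, an interval of length $O(u)$, we have $f\le m+O(\sqrt u)$ by \eqref{eq:top}. Removing this interval and adding the integral of \eqref{eq:pair}, we obtain
\begin{equation}\label{eq:int}
\int_{x_0}^{\ell-x_0}f\ge m(\ell-2x_0)-O(u^{3/2})=\ell(\ell-2x_0)+\sigma-O(\theta).
\end{equation}

Suppose first that $\ell\le1$. Covering $B$ or $P$ by a single ball shows that $f\ge2-O(u)$ on $[\ell,1]$, and that $f\ge5$ on $[\ell',1]$. Adding this to \eqref{eq:int} gives
$$1\ge\ell^2+\sigma+2(1-\ell)+(1-\ell')_+-O(\theta).$$
As $\ell^2+2(1-\ell)\ge1$, both $\sigma$ and $(1-\ell')_+$ are $O(\theta)$, and hence so is $1-\ell$.

Suppose next that $\ell>1$. Then $\ell(\ell-2x_0)=1-x_0^2$, so \eqref{eq:int} gives $\sigma+F(x_0)=O(\theta)$. The ball $B(o,1-u)$ has price at most $2$. Choose a maximal set of points outside it with pairwise distances greater than $x_0/2$. The balls of radius $x_0/4$ around these points are disjoint, and they lie in $P\setminus B(o,1-u-x_0)$, which has length $O(u)$. So there are $O(u/x_0)$ points, and
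$$5\le\cost(P)\le2+O(u/x_0)f(x_0/2).$$It follows that $F(x_0)\ge(x_0/2)f(x_0/2)=\Omega(x_0^2/u)$, and so $x_0=O(\sqrt{u\theta})$.

\emph{Conclusion.} In both cases, $\ell'$ and $m$ are $1+O(\sqrt{u\theta})$. Integrate \eqref{eq:star} over its whole range. The left side contributes at most $1$, so $\int_0^{1/2}(1-f)_+=O(\sqrt{u\theta})$. As $f$ is non-decreasing, this integral is at least $u/2$. Hence $u=O(\theta)=O(\eta+u^{3/2})$, which gives $u=O(\eta)$ if $u_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dich}.]
Let $\gamma>0$ be a constant that is small in terms of $u_0$, and let $\eta_0$ be small in terms of $\gamma$. If the core has length at least $\gamma^3|T|$, we apply Lemma \ref{lem:long}. So suppose that it is shorter, and let $K$ be the core, or the root if the core is empty. A point at distance $t>0$ from $K$ has height at most $1-t$.

Cover $K$ by at most $\gamma^2|T|+1$ balls of radius $\gamma$, and enlarge them to radius $1-\gamma$. As $f(1-\gamma)\le1/\gamma$, their total price is at most $2\gamma|T|$. They cover all points within distance $1-2\gamma$ of $K$. Let $0<x<1-2\gamma$, and let $L(x)$ be the number of points of height $x$. If $v$ is uncovered, its ancestor at distance $x$ has height between $x$ and $x+2\gamma$. Thus $v$ is within distance $x+2\gamma$ of a point of height $x$. As $T$ is $\eta$-hard,
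$$L(x)f(x+2\gamma)\ge(1-3\gamma)|T|.$$
Since $\int L\le|T|$, we get $\int_{2\gamma}^11/f\le1/(1-3\gamma)$, and hence
$$\int_{2\gamma}^1(1-f)_+^2\le\int_{2\gamma}^1\left(f+\frac1f-2\right)=O(\gamma).$$
So $u(f)=O(\sqrt\gamma)$, which is at most $u_0$. Finally, cut $T$ into subtrees with lengths in $[6,18]$. At least one of them is $\eta$-hard, and Lemma \ref{lem:boot} gives $u(f)=O(\eta)$.
\end{proof}

\section{Burning general graphs}\label{sec:graphs}

We now turn to Theorem \ref{thm:main}. Let $G$ be connected with $n$ vertices, where we may assume that $n$ is large. Let $k$ be the largest integer with $k+C_0k^{4/5}<b(G)$. By Fact \ref{fact}, $b(G)=O(\sqrt n)$, so $b(G)=k+O(n^{2/5})$. Fix a small constant $\eta_1>0$. If $k\le(1-\eta_1)\sqrt n$, the theorem holds with any $c\le\eta_1$. We therefore assume that $k>(1-\eta_1)\sqrt n$.

Trees in $G$ will be viewed as metric trees with edges of length $1/k$, while distances in $G$ count edges. By Lemmas \ref{lem:round} and \ref{lem:neutral}, every spanning tree $T$ has a price function with
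$$k<\cost(T)\le|T|<n/k.$$
In particular $k<\sqrt n$. Put $\eta=n/k^2-1+1/k$. Then $\eta k\ge1$, and $\eta$ is as small as we like. Every spanning tree has length between $k$ and $(1+\eta)k$, and is $\eta$-hard for its price function. By Proposition \ref{prop:dich}, one of the next two lemmas applies.

\begin{lemma}\label{lem:thin}
If every spanning tree $T$ has $M(T)\le C_1(\eta|T|+1)$, then $\nu(G)\ge(1-O(\eta))k$.
\end{lemma}
\begin{proof}
Call a vertex \emph{fat} if at least $15k$ vertices are within distance $7k$ of it. We first show that only $O(\eta k^2)$ vertices are within distance $2k$ of a fat vertex. Choose a maximal set of fat vertices with pairwise distances greater than $14k$. Grow a breadth first search forest from this set, and extend it to a spanning tree $T$. For each root $x$, let $s_x$ be the number of vertices of depth at most $16k$ in its tree. It suffices to bound $\sum s_x$.

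Put $r_x=7$ if $s_x\le64k$, and $r_x=16$ otherwise. Let $S_x$ be the tree of $x$ truncated at depth $r_xk$. In both cases $|S_x|-2r_x\ge s_x/(128k)$. The part of $S_x$ in the core of $T$ has length at most $r_x(2+\lambda_x)$, where $\lambda_x$ is the sum of $(\deg v-2)_+$ over its vertices, with degrees taken in the core. Now $\sum\lambda_x$ is at most the number of leaves of the core. This is at most $M(T)$, since each such leaf starts a path of length $1$ outside the core. Hence $\sum(|S_x|-2r_x)\le17M(T)$, and $\sum s_x=O(\eta k^2)$ as required.

Next, let $D$ be a tree in $G$ with as few vertices as possible such that every vertex is within distance $k$ of $D$. Extend $D$ to a spanning tree by breadth first search. The added edges are outside the core, so $O(\eta k^2)$ vertices lie outside $D$. By minimality, each leaf of $D$ is the unique nearest vertex of $D$ for at least $k$ vertices outside $D$. So $D$ has $O(\eta k)$ leaves. Call $x\in D$ \emph{good} if no leaf or branch vertex of $D$ is within distance $10k$ of $x$ in $D$, and no fat vertex is within distance $2k$ of $x$ in $G$. There are $n-O(\eta k^2)$ good vertices.

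We claim that $d_D(x,y)=d_G(x,y)$ whenever $x$ is good, $y\in D$ and $d_G(x,y)\le2k$. Let $I$ be the path formed by the $14k+1$ vertices within distance $7k$ of $x$ in $D$. If $d_D(x,y)\ge3k$, then at least $k$ vertices of $D\setminus I$ are within distance $5k$ of $y$ in $D$, which would make $x$ fat. So $d_D(x,y)<3k$.

Suppose that $d_G(x,y)<d_D(x,y)$. Delete the inner vertices of the $x$--$y$ path in $D$, and join the two remaining parts by a shortest $x$--$y$ path of $G$. This gives a connected graph $D'$ with fewer vertices than $D$, so some vertex $w$ has distance more than $k$ from $D'$. The ball of radius $k$ around $w$ has at least $k$ vertices, avoids $D'$, and lies within distance $5k$ of $x$. The shortest path has a subpath whose ends $x'$ and $y'$ lie in the two parts, and whose inner vertices lie in neither. By the previous paragraph, $x'$ and $y'$ are within distance $3k$ of $x$ in $D$. We can therefore prolong this subpath along $D$ by $7k$ edges at each end, staying in $D'$. Together with the ball around $w$, this shows that $x'$ is fat, a contradiction.

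By the claim, the good vertices in a ball of radius $r\le k$ lie on a path of $D$ with at most $2r+1$ vertices. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:spread}
If some spanning tree $T$ is $\eta$-hard for a price function with $u(f)\le C_1\eta$, then $\pi(G)\ge(1-O(\eta))k$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pack}, $T$ has a set $Z$ of at least $(1-O(\eta))k$ points at pairwise distance at least $2a$, where $a=1-O(\eta)$. Call $z\in Z$ \emph{clean} if its ball of radius $a$ in $T$ has length at most $a+0.01$. Order $Z$ cyclically along a walk around $T$, so that consecutive distances sum to at most $2|T|$. Call $z$ \emph{typical} if it is clean, and its two neighbors in this order are clean and within distance $2.01$ of it. As $|T|\le(1+\eta)k$, all but $O(\eta k)$ points of $Z$ are typical.

For clean $z$, follow a path to another point of $Z$, and delete the edge reached at distance $0.95$. The \emph{leg} $A_z$ is the vertex set of the component containing $z$, and its \emph{gate} $g_z$ is the end of the deleted edge in $A_z$. As $z$ is clean, this component lies inside its ball, and has length between $0.95-1/k$ and $0.96$. So the legs are disjoint. If $z$ is typical and $z'$ is one of its neighbors, then $d_G(g_z,g_{z'})\le0.12k$.

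Let $K$ be a constant that is large in terms of $C_1$ and $\eta_0$, and put $\tau=K\eta$. We may assume that $\tau\le0.005$. A \emph{saving} is a set of at least $1.1k$ vertices, taken from two legs, that lies in a ball of $G$ of radius $(1-\tau)k$. We will use that two balls of $G$ with integer radii $r,r'$ and centers at distance $d$ lie in one ball of radius $\max\{r,r',\lceil(r+r'+d)/2\rceil\}$.

Let $z$ be typical, and divide $A_z$ into levels according to the distance from $g_z$ in $G[A_z]$. Call $z$ \emph{short} if there is no level beyond $0.9k$. Otherwise, as $|A_z|\le0.96k+1$, some level between $0.2k$ and $0.3k$ consists of a single vertex $s_z$. Let $U_z$ be the union of the later levels, so that $|U_z|\ge0.6k$. Call $z$ \emph{loose} if $U_z$ has a neighbor outside $A_z$, and fix one such neighbor as its \emph{anchor}. If there is none, call $z$ \emph{tight}, and let $v_z$ be a vertex of $U_z$ farthest from $s_z$ in $G$. There are three kinds of savings.
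\begin{enumerate}
\item If $z$ is short and $z'$ is a neighbor of $z$, then $A_z\cup A_{z'}$ is a saving. Indeed, it lies in a ball of radius $\lceil0.99k\rceil$.
\item If $z$ is loose, choose a neighbor $z'$ whose leg does not contain the anchor. Then $A_{z'}$, together with the levels of $A_z$ before $s_z$, is a saving. Indeed, it lies within distance $0.96k$ of $g_{z'}$.
\item If $z$ and $z'$ are tight and $d_G(v_z,v_{z'})\le2(1-\tau)k-2$, then $U_z\cup U_{z'}$ is a saving. Indeed, every path between $v_z$ and $v_{z'}$ passes through $s_z$ and $s_{z'}$, so we can merge the two balls around these vertices.
\end{enumerate}

Put $j=\lceil10\eta k\rceil\le11\eta k$. Suppose that fewer than $15j$ points are short or loose, and that there are no $j$ disjoint pairs of the third kind. After discarding a maximal family of disjoint such pairs, we are left with $(1-O(\eta))k$ vertices $v_z$ at pairwise distance more than $2(1-\tau)k-2$. This proves the lemma, so it remains to rule out the alternative.

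In that case we can choose $j$ savings that use disjoint pairs of legs, such that none of these legs contains one of their anchors. For the third kind this is immediate. Given $15j$ savings of the first two kinds, each shares a leg with at most four others, so $3j$ of them use disjoint legs. The anchor of any of these lies in the legs of at most one other. A directed graph with out-degrees at most $1$ is $3$-colorable, so $j$ of them are as required.

Delete these $j$ savings from $G$. What remains has a spanning tree $T'$, obtained as follows. Remove the $2j$ legs involved from $T$. For a loose $z$ whose saving was chosen, attach the connected set $U_z\cup\{s_z\}$ at its anchor. For a saving of the third kind, attach the connected remainder of each of its two legs by the original edge at the gate. We have $|T'|\le(1+\eta)k-1.1j$. All but $O(\eta k)$ of the legs are still pendant subtrees of $T'$, so $|T'|\ge M(T')\ge k/2$.

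Apply Lemma \ref{lem:round} to $T'$ with $\rho=1-\tau$, and write $u'$ for the value of $u(\cdot)$ at the resulting price function. By \eqref{eq:top}, $\cost(T')>k-j-ju'/\tau$. With Lemma \ref{lem:neutral}, this gives
$$0\le|T'|-\cost(T')<\eta k-0.1j+\frac{ju'}{\tau}\le\frac{11u'k}{K}.$$
Thus $0<u'\le1$, and $T'$ is $(22u'/K)$-hard. If $K$ is large, both conclusions of Proposition \ref{prop:dich} fail for $T'$. The first contradicts $M(T')\ge k/2$, and the second reads $u'\le22C_1u'/K$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
By Lemmas \ref{lem:thin} and \ref{lem:spread}, $\beta(G)\ge k-O(\eta k)$. As $\eta k=O(\sqrt n-k+1)$, it follows that $\sqrt n-\beta(G)=O(\sqrt n-k+1)$. That is, $k\le\sqrt n-c(\sqrt n-\beta(G))+1$ for an absolute constant $c>0$. Since $b(G)=k+O(n^{2/5})$, the theorem follows.
\end{proof}

\end{document}
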